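\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[scale=0.7]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{conv}{Convention}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\Simp}{\mathbf{Simp}}

\title[Fundamental groupoids in Mal'tsev categories]
{A short construction of fundamental groupoids in Mal'tsev categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
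We give a short, self-contained proof of Duvieusart's theorem that the
internal groupoids in an exact Mal'tsev category form a Birkhoff
subcategory of the simplicial objects, with the same explicit
reflection. It rests on one fact: the object of paths of length $n$ in a
reflexive graph is generated by the paths with at most one non-identity
edge. Exactness serves only to provide one coequalizer, so the theorem
extends to regular Mal'tsev categories with coequalizers of equivalence
relations. We also recover the characterization of the central
extensions.
\end{abstract}

\maketitle

\section*{Introduction}

The nerve functor from groupoids to simplicial sets has a left adjoint,
the fundamental groupoid \cite{GZ67}. Brown and Janelidze \cite{BJ99}
studied this adjunction, on Kan complexes, by means of categorical Galois
theory. In a regular Mal'tsev category all simplicial objects are Kan
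\cite{CKP93}, and in an exact one every Birkhoff subcategory gives an
admissible Galois structure \cite{JK94}. Duvieusart \cite{D21} brought
these facts together by proving that, for an exact Mal'tsev category
$\C$, the internal groupoids form a Birkhoff subcategory of $\Simp(\C)$.
The reflection of $\X$ has $X_0$ as its object of objects, and its object
of arrows is the quotient of $X_1$ by
\[H_1(\X)=d_1(D_0\wedge D_2),\]
where $D_i$ is the kernel pair of $d_i\colon X_2\to X_1$.

The proof in \cite{D21}, the only one we know of, starts by showing that
certain squares and cubes of face morphisms are double and triple
extensions. This determines the direct images of the relations
$D_i\wedge D_j$, and a passage through $X_3$ gives two further
descriptions of $H_1(\X)$. The composition is then obtained by computing
a kernel pair in the modular lattice of equivalence relations on $X_2$.
Closure under quotients depends on the same calculus of direct images.

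Our purpose is to prove the theorem without any of these steps. Consider
the $n$ morphisms that turn an edge into a path of length $n$ by padding
it with identities; we call them the \emph{axes}. In a Mal'tsev category
they generate the object of paths, so one can decide on the axes alone
whether a morphism defined on paths descends to a quotient graph. Now
$H_1(\X)$ is exactly what must be collapsed for $d_1$ to induce a
morphism from composable pairs to $X_1/H_1(\X)$. On both axes this
morphism is the quotient map itself. It therefore descends, and this is
the composition. The same test gives closure under quotients.

The tools are classical, although we include their proofs.
Lemma~\ref{lem:axes} iterates Bourn's observation that the two canonical
sections into a pullback of split epimorphisms are jointly strongly epic
\cite{B96}; see also \cite{BGJ}. The first assertion of
Lemma~\ref{lem:descent} is an instance of \cite[Proposition~4.1]{B03},
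and the second is a variant of Gran's result that groupoids are closed
under quotients among reflexive graphs \cite{G99}.
Lemma~\ref{lem:groupoid} is due to Carboni, Pedicchio and Pirovano
\cite{CPP92}, and checking the category axioms on the axes is the method
of Martins-Ferreira \cite{MF08}. The relation $H_1(\X)$, and the use of
the regular epimorphism $X_2\to X_1\times_{X_0}X_1$, come from
\cite{D21}. What we add is the reduction of the whole theorem to the
axes.

Section~\ref{sec:prelim} fixes notation and proves three lemmas on
reflexive graphs. Section~\ref{sec:reflection} proves the theorem.
Section~\ref{sec:central}, which is not needed for this, applies the
construction to central extensions. We do not revisit the results of
\cite{D21} on monotone-light factorizations and commutators.

\section{Preliminaries}\label{sec:prelim}

\begin{conv}
Throughout, $\C$ is a regular Mal'tsev category, that is, a regular
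category in which reflexive relations are equivalence relations. The word
``element'' means generalized element. We use freely that morphisms have
regular images, that a regular epimorphism is the coequalizer of its
kernel pair, and that regular epimorphisms compose. Finite limits,
monomorphisms and regular epimorphisms of simplicial objects, or of
reflexive graphs, are determined degreewise. A \emph{Birkhoff
subcategory} is a full reflective subcategory closed under subobjects and
regular quotients.
\end{conv}

\subsection{Paths and simplicial objects}

Let $\G$ be a reflexive graph in $\C$, with source and target
$d_1,d_0\colon G_1\to G_0$ and identities $s_0\colon G_0\to G_1$. We
write $1_y$, or just $1$, for the identity edge $s_0y$. For $n\geq 1$ let
\[P_n(\G)=\{(a_1,\dots,a_n)\in G_1^n \mid d_0a_i=d_1a_{i+1}
\text{ for } 1\leq i<n\}\]
be the object of \emph{paths} of length $n$. Being defined by a finite
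limit, the functor $P_n$ preserves kernel pairs. The \emph{axes} of
$P_n(\G)$ are the morphisms
\[e_i\colon G_1\to P_n(\G),\qquad a\mapsto(1,\dots,1,a,1,\dots,1)
\qquad(1\leq i\leq n),\]
with $a$ in position $i$. They are natural: $P_n(f)e_i=e_if_1$ for every
morphism $f$ of reflexive graphs.

A simplicial object $\X$ has an underlying reflexive graph, which we also
denote by $\X$. For $x\in X_n$ and $i\leq j$, let $x_{ij}\in X_1$ be the
edge of $x$ from vertex $i$ to vertex $j$. The \emph{Segal morphisms} are
\[\sigma_n\colon X_n\to P_n(\X),\qquad
x\mapsto(x_{01},x_{12},\dots,x_{n-1,n}).\]
Thus $\sigma_1=\id$ and $\sigma_2=\langle d_2,d_0\rangle$. Let
$t_i\colon X_1\to X_n$ be induced by the map $[n]\to[1]$ that sends
$0,\dots,i-1$ to $0$ and $i,\dots,n$ to $1$. For $n=2$ we have $t_1=s_1$
and $t_2=s_0$. From the definitions,
\begin{equation}\label{eq:lift}
\sigma_nt_i=e_i\quad\text{for all } n,\qquad\text{and}\qquad
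d_1t_i=\id\quad\text{for } n=2.
\end{equation}

We write the composition $m\colon P_2(\G)\to G_1$ of an internal category
in diagrammatic order, $m(a,b)=a\cdot b$. The nerve $N\G$ has $P_n(\G)$
in degree $n\geq1$, and its Segal morphisms are identities. Recall that a
morphism of reflexive graphs $f\colon\X\to\G$ extends to a simplicial
morphism $\X\to N\G$ if and only if
\begin{equation}\label{eq:nerve}
f_1d_1=m\,P_2(f)\,\sigma_2\colon X_2\to G_1,
\end{equation}
and that the extension is then unique, with components $P_n(f)\sigma_n$.
Necessity and uniqueness hold because simplicial morphisms commute with
$d_1$ and the $\sigma_n$. Conversely, \eqref{eq:nerve} ensures that for
each $x\in X_n$ the assignment $(i\leq j)\mapsto f_1(x_{ij})$ is a
functor $[n]\to\G$, that is, an $n$-simplex of $N\G$, and this assignment
is natural in $[n]$. In particular $N$ is fully faithful. We identify
$\Grpd(\C)$ with the full subcategory of $\Simp(\C)$ whose objects are
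isomorphic to nerves of groupoids.

\subsection{Reflexive graphs in Mal'tsev categories}

Every relation $R\leq A\times B$ in $\C$ is \emph{difunctional}
\cite{CPP92}:
\begin{equation}\label{eq:difun}
a\,R\,b,\quad a'\,R\,b,\quad a'\,R\,b'\quad\Longrightarrow\quad a\,R\,b'.
\end{equation}
Indeed, the relation on the object $R$ given by
$(a,b)\sim(a',b')\Leftrightarrow a\,R\,b'$ is reflexive, and
\eqref{eq:difun} says that it is symmetric.

\begin{lemma}\label{lem:axes}
For any reflexive graph $\G$, no proper subobject of $P_n(\G)$ contains
all the axes. Consequently:
\begin{enumerate}
\item[(a)] two parallel morphisms out of $P_n(\G)$ that agree on the axes
are equal;
\item[(b)] a morphism into $P_n(\G)$ whose image contains the axes is a
regular epimorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$ the only axis is the identity. Let $n\geq2$ and let
$S\leq P_n(\G)$ contain the axes. View $S$ as a relation between
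$P_{n-1}(\G)$ and $G_1$. Its inverse image under $w\mapsto(w,1)$ contains
the axes of $P_{n-1}(\G)$, so by induction $(w,1)\in S$ for all $w$.
Given a path $(w,b)$, let $y$ be the source of $b$ and let
$u=(1_y,\dots,1_y)\in P_{n-1}(\G)$. Then $S$ contains $(w,1_y)$,
$(u,1_y)$ and $(u,b)=e_n(b)$, hence also $(w,b)$ by \eqref{eq:difun}.

For (a) take $S$ to be the equalizer, and for (b) the image.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $f\colon\G\to\G'$ be a morphism of reflexive graphs such that $f_1$
is a regular epimorphism. Then $P_n(f)$ is a regular epimorphism, and a
morphism $\mu\colon P_n(\G)\to Z$ factors through $P_n(f)$ as soon as
each $\mu e_i$ factors through $f_1$.
\end{lemma}

\begin{proof}
The image of $P_n(f)$ contains that of $P_n(f)e_i=e_if_1$, which is the
image of $e_i$. So $P_n(f)$ is a regular epimorphism by
Lemma~\ref{lem:axes}(b). Its kernel pair is $(P_n(k),P_n(k'))$, where
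$(k,k')$ is the kernel pair of $f$ in reflexive graphs. If each $\mu e_i$
factors through $f_1$, then
\[\mu P_n(k)e_i=\mu e_ik_1=\mu e_ik'_1=\mu P_n(k')e_i.\]
Hence $\mu P_n(k)=\mu P_n(k')$ by Lemma~\ref{lem:axes}(a), and $\mu$
factors through $P_n(f)$.
\end{proof}

\begin{lemma}[\cite{CPP92}]\label{lem:groupoid}
Any $m\colon P_2(\G)\to G_1$ with $me_1=me_2=\id$ makes $\G$ an internal
groupoid. Any morphism of reflexive graphs between internal groupoids is
a functor.
\end{lemma}

\begin{proof}
The hypothesis says that $a\cdot1=a=1\cdot a$. Hence the identities
\[d_1(a\cdot b)=d_1a,\qquad d_0(a\cdot b)=d_0b,\qquad
(a\cdot b)\cdot c=a\cdot(b\cdot c)\]
hold on the axes, and therefore everywhere by Lemma~\ref{lem:axes}(a).
The same applies to $f_1(a\cdot b)=f_1a\cdot f_1b$ for a morphism $f$ of
reflexive graphs between groupoids.

It remains to find inverses. Consider the relation $R$ between $G_1$ and
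$G_1\times G_1$ given by $b\,R\,(a,c)\Leftrightarrow a\cdot b=c$. If
$a\cdot b=a\cdot b'=c$, then $b\,R\,(a,c)$, $b'\,R\,(a,c)$ and
$b'\,R\,(1,b')$. So $b\,R\,(1,b')$ by \eqref{eq:difun}, that is, $b=b'$.
Thus $(a,b)\mapsto(a,a\cdot b)$ is a monomorphism and defines a relation
on $G_1$. This relation is reflexive, hence symmetric. It contains
$(1,a)$, so it contains $(a,1)$. Every arrow therefore has a right
inverse, which makes the category a groupoid.
\end{proof}

\section{The groupoid reflection}\label{sec:reflection}

\begin{prop}\label{prop:segal}
The Segal morphisms of a simplicial object $\X$ are regular epimorphisms,
and $\X$ is a groupoid if and only if they are all monomorphisms.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:lift} and Lemma~\ref{lem:axes}(b).
The Segal morphisms of a groupoid are invertible. Conversely, if the
$\sigma_n$ are monic then they are invertible, and $m=d_1\sigma_2^{-1}$
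satisfies $me_i=d_1t_i=\id$. By Lemma~\ref{lem:groupoid}, $m$ makes the
underlying graph of $\X$ a groupoid $\G$. The identity of this graph
satisfies \eqref{eq:nerve}, so it extends to a morphism $\X\to N\G$ with
invertible components $\sigma_n$.
\end{proof}

\begin{coro}\label{coro:closed}
Subobjects and regular quotients of groupoids in $\Simp(\C)$ are
groupoids.
\end{coro}

\begin{proof}
Let $f\colon\X\to\Y$ be a simplicial morphism, so that
$\sigma_n^\Y f_n=P_n(f)\sigma_n^\X$. If $f$ is monic and $\Y$ is a
groupoid, this composite is monic, and hence so is $\sigma_n^\X$.

If $f$ is a regular epimorphism and $\X$ is a groupoid, put
$\mu=f_n(\sigma_n^\X)^{-1}$. Then $\mu e_i=f_nt_i=t_if_1$, so
Lemma~\ref{lem:descent} gives $r$ with $\mu=rP_n(f)$. Now
$r\sigma_n^\Y f_n=\mu\sigma_n^\X=f_n$. Thus $r\sigma_n^\Y=\id$, and
$\sigma_n^\Y$ is monic. In both cases Proposition~\ref{prop:segal}
applies.
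\end{proof}

\begin{defn}[\cite{D21}]
For a simplicial object $\X$, let $H_1(\X)=d_1(D_0\wedge D_2)$ be the
direct image under $d_1\colon X_2\to X_1$ of the intersection of the
kernel pairs of $d_0,d_2\colon X_2\to X_1$.
\end{defn}

Since $d_1$ is a split epimorphism, $H_1(\X)$ is reflexive, so it is an
equivalence relation. Moreover $D_0\wedge D_2$ is the kernel pair of the
regular epimorphism $\sigma_2$. Hence, for any $u\colon X_1\to Z$,
\begin{equation}\label{eq:H}
u\text{ coequalizes }H_1(\X)\quad\Longleftrightarrow\quad
ud_1\text{ factors through }\sigma_2.
\end{equation}

\begin{thm}\label{thm:main}
Let $\C$ be an exact Mal'tsev category or, more generally, a regular
Mal'tsev category in which equivalence relations have coequalizers. For
every simplicial object $\X$, the graph
\[X_1/H_1(\X)\rightrightarrows X_0\]
induced by that of $\X$ is an internal groupoid. Its nerve $\Pi_1(\X)$ is
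the reflection of $\X$ into $\Grpd(\C)$, and the unit
$\X\to\Pi_1(\X)$ is a regular epimorphism. The resulting functor $\Pi_1$
is left adjoint to the inclusion, and $\Grpd(\C)$ is a Birkhoff
subcategory of $\Simp(\C)$.
\end{thm}

\begin{proof}
Let $\eta_1\colon X_1\to Q_1=X_1/H_1(\X)$ be the coequalizer of
$H_1(\X)$. The morphisms $d_0d_1=d_0d_0$ and $d_1d_1=d_1d_2$ from $X_2$
to $X_0$ factor through $\sigma_2$. By \eqref{eq:H}, the source and
target of $\X$ therefore factor through $\eta_1$. With $\eta_1s_0$ as
identities, we obtain a reflexive graph $\Q=(Q_1\rightrightarrows X_0)$
and a morphism of reflexive graphs $\eta\colon\X\to\Q$ with $\eta_0=\id$.

\emph{Composition.} We construct the dashed arrows in
\[\begin{tikzcd}[column sep=large]
X_2\ar[r,"\sigma_2"]\ar[d,"d_1"'] &
P_2(\X)\ar[r,"P_2(\eta)"]\ar[dr,dashed,"\mu"'] &
P_2(\Q)\ar[d,dashed,"m"]\\
X_1\ar[rr,"\eta_1"'] & & Q_1.
\end{tikzcd}\]
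By \eqref{eq:H} there is $\mu$ with $\mu\sigma_2=\eta_1d_1$. By
\eqref{eq:lift},
\[\mu e_i=\mu\sigma_2t_i=\eta_1d_1t_i=\eta_1\qquad(i=1,2),\]
so Lemma~\ref{lem:descent} gives $m$ with $mP_2(\eta)=\mu$. Then
$me_i\eta_1=\mu e_i=\eta_1$, whence $me_i=\id$. By
Lemma~\ref{lem:groupoid}, $\Q$ is a groupoid.

\emph{Unit.} The outer rectangle above is condition \eqref{eq:nerve}, so
$\eta$ extends to a simplicial morphism $\eta\colon\X\to N\Q=\Pi_1(\X)$.
Its components $\eta_n=P_n(\eta)\sigma_n$ are regular epimorphisms by
Lemma~\ref{lem:descent} and Proposition~\ref{prop:segal}.

\emph{Universal property.} Let $f\colon\X\to N\G$ be a simplicial
morphism, with $\G$ a groupoid. By \eqref{eq:nerve}, $f_1d_1$ factors
through $\sigma_2$, so $f_1=g_1\eta_1$ for some $g_1$ by \eqref{eq:H}.
Since $\eta_1$ is epic, $g_1$ and $g_0=f_0$ form a morphism of reflexive
graphs $g\colon\Q\to\G$, which is a functor by Lemma~\ref{lem:groupoid}.
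The morphisms $N(g)\eta$ and $f$ into $N\G$ agree on the underlying
graph, so they are equal. The factorization is unique because $\eta$ is
epic.

Thus $\Grpd(\C)$ is reflective, and it is a Birkhoff subcategory by
Corollary~\ref{coro:closed}.
\end{proof}

\begin{remark}
The proof never uses that $H_1(\X)$ is the kernel pair of its
coequalizer. This is why exactness can be dropped, and the theorem holds,
for instance, for topological groups and for torsion-free groups. Nor
does the construction of $\Q$ involve any $X_n$ with $n>2$. Restricting
the Segal morphisms to $n\leq k$, the same proofs apply to $k$-truncated
simplicial objects for every $k\geq2$.
\end{remark}

\section{Central extensions}\label{sec:central}

\begin{conv}
In this section $\C$ is exact, so that $\Simp(\C)$ is an exact Mal'tsev
category.
\end{conv}

A regular epimorphism is a \emph{trivial extension} if its naturality
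square for the unit $\eta$ is a pullback. It is a \emph{central
extension} if its pullback along some regular epimorphism is trivial. We
use two results of Janelidze and Kelly, valid for any Birkhoff
subcategory of an exact Mal'tsev category
\cite[Proposition~4.2 and Theorem~4.8]{JK94}. A regular epimorphism is
trivial if and only if it is jointly monic with the unit at its domain.
It is central if and only if the first projection of its kernel pair is
trivial.

The equivalence of (i) and (ii) below is the characterization found in
\cite[Section~3]{D21}. The additional condition on $X_1$ listed there
follows from the case $n=2$ of (ii).

\begin{thm}
For a regular epimorphism $f\colon\X\to\Y$ in $\Simp(\C)$, the following
are equivalent:
\begin{enumerate}
\item[(i)] $f$ is a central extension;
\item[(ii)] $f_n$, $d_i$ and $d_j$ are jointly monic on $X_n$ for all
$n\geq2$ and $0\leq i<j\leq n$;
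\item[(iii)] $f_n$ and $\sigma_n$ are jointly monic on $X_n$ for all
$n\geq2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\E=\X\times_\Y\X$, with first projection $p$ and unit
$\eta\colon\E\to\Pi_1(\E)$. Condition (i) says that $p_n$ and $\eta_n$
are jointly monic for all $n\geq0$.

(i)$\Rightarrow$(ii). In a groupoid, a simplex of dimension $n\geq2$ is
determined by its $i$-th and $j$-th faces. Indeed, it is determined by
the edges at a vertex $k\notin\{i,j\}$, and each of these lies in one of
the two faces. So if $x,x'\in X_n$ have the same images under $f_n$,
$d_i$ and $d_j$, then $(x,x),(x,x')\in E_n$ have the same image under
$\eta_n$. They also have the same image under $p_n$, whence $x=x'$.

(ii)$\Rightarrow$(iii). We use induction, starting from $\sigma_1=\id$.
If $x,x'\in X_n$ have the same images under $f_n$ and $\sigma_n$, the
induction hypothesis gives $d_0x=d_0x'$ and $d_nx=d_nx'$. Hence $x=x'$.

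(iii)$\Rightarrow$(i). In degree $0$ we have $\eta_0=\id$. In degree $1$,
suppose that $\eta_1$ identifies $(a,b),(a,b')\in E_1$. By exactness
these are related by $H_1(\E)$. So, after precomposing with a regular
epimorphism, there are $(x,y),(x',y')\in E_2$ with
\[\sigma_2x=\sigma_2x',\quad \sigma_2y=\sigma_2y',\quad
d_1x=d_1x'=a,\quad d_1y=b,\quad d_1y'=b'.\]
By (iii), the morphism $z\mapsto((\sigma_2z,d_1z),f_2z)$ on $X_2$ is
monic, so it defines a relation $R$ between $P_2(\X)\times X_1$ and
$Y_2$. The simplices $y$, $x$ and $x'$ show, respectively, that
\[(\sigma_2y,b)\,R\,f_2y,\qquad(\sigma_2x,a)\,R\,f_2y,\qquad
(\sigma_2x,a)\,R\,f_2y'.\]
By \eqref{eq:difun} there is $z\in X_2$ with
$\sigma_2z=\sigma_2y=\sigma_2y'$, $d_1z=b$ and $f_2z=f_2y'$. Then $z=y'$
by (iii), so $b=b'$.

Finally, let $n\geq2$ and suppose that $\eta_n=P_n(\eta)\sigma_n$
identifies $(x,y),(x,y')\in E_n$. The case of degree $1$, applied edge by
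edge, gives $\sigma_ny=\sigma_ny'$. Since $f_ny=f_nx=f_ny'$, condition
(iii) gives $y=y'$.
\end{proof}

\end{document}
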